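\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}
\centerline{\bf Power-law critical temperature of Ising and Potts models}
\centerline{\bf on semi-directed Barab\'asi-Albert networks}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Abstract: We determine when the magnetisation of Ising and Potts spins first reverses on semi-directed Barab\'asi-Albert networks with $N$ nodes and $m\ge2$ links per new node. Simulations had suggested a Vogel-Fulcher law for this time $\tau$, with a critical temperature of order $\ln N$. We prove that both statements fail for large $N$. At high temperatures $T$, the time $\tau$ diverges if and only if $T\ll T_c(N)=CN^{m/(2m+4)}$. In a polynomially wide range below this scale, $\ln\tau\sim(T_c(N)/T)^2$. The constant $C$ is explicit for both versions of the network and every number of Potts states. We also obtain the magnetisation, which decays as $T^{-1-2/m}(\ln t)^{-1/m}$ with time $t$.}

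\section{Introduction}

On undirected Barab\'asi-Albert networks \cite{BA}, simulations \cite{AHS} and mean-field theory \cite{Bi} give the Ising model a Curie temperature of order $\ln N$. On uncorrelated networks with degree exponent $2<\gamma<3$ it grows as a power of $N$ \cite{DGM,He}. For undirected preferential attachment, van der Hofstad and Ray \cite{HR} proved that the equilibrium critical temperature is infinite when $\gamma\le3$. Rigorous reversal times on random graphs are known for reversible dynamics at low temperature \cite{DHJN}.

These results do not apply when some links act in only one direction, because detailed balance is lost. For fully directed networks, simulations indicated an Arrhenius law \cite{SS}. Sumour and Lima \cite{SL} simulated Ising and Potts spins on the {\it semi-directed} Barab\'asi-Albert networks (SDBA) of Sumour and Radwan \cite{SR}. They fitted the first reversal time by a Vogel-Fulcher law $1/\ln\tau\propto T-T_c(N)$ and reported a roughly logarithmic $T_c(N)$. We know of no analytical treatment of their model.

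Here we solve the high-temperature dynamics of that model, using the growth rule and the order of updates of the program in \cite{SL}. We find $1/\ln\tau\sim(T/T_c(N))^2$, with an explicit power law for $T_c(N)$.

Three ideas come from earlier work. A hub and its neighbours can store a state for a time exponential in the degree, as in the contact process \cite{BBCS,CD}. A broad distribution of barriers gives relaxation on a logarithmic time scale, as in magnetic viscosity \cite{SW}. Nodes of small degree can be controlled through the spectral norm of their influence matrix \cite{Ha}. The proofs are in the Appendix.

\section{Semi-Directed Barab\'asi-Albert networks}

Fix $m\ge2$. The network starts from a complete core of nodes $1,\dots,m$, each entered $m-1$ times in the Kert\'esz list. For $n=m+1,\dots,N$, node $n$ draws $m$ entries $\nu_1(n),\dots,\nu_m(n)$ of the list, independently and uniformly, and makes a link to each. The list then receives these $m$ entries and a single copy of $n$. Repeated links count with their multiplicity.

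Let $D_v$ be the number of times that node $v$ is selected, and put
\[
\theta=\frac m{m+1},\qquad G=(m+1)\,\Gamma(2+1/m).
\]
The growth rule is that of Price's model, so the degree exponent is $\gamma=2+1/m$ \cite{Pr,DMS}, as guessed in \cite{SL}. We need the far tail. If $k\to\infty$ and $k=o(N^\theta)$, then in probability
\begin{equation}\label{tail}
\sum_{v:\,D_v\ge k}D_v=(1+o(1))\,G\,N\,k^{-1/m}.
\end{equation}
A proof is given in Section 6.2.

\section{Model and dynamics}

\subsection{Two versions SDBA1 and SDBA2}

Links inside the core act in both directions, and so does the link between $n$ and $\nu_1(n)$. For $j\ge2$, node $n$ influences $\nu_j(n)$ in SDBA1, and is influenced by it in SDBA2. We write $A_{vu}$ for the number of links through which $u$ influences $v$. The version enters the results only through
\[
b=1/m\quad\text{(SDBA1)},\qquad b=1\quad\text{(SDBA2)}.
\]
One unit of time is a sweep, in which the nodes are updated in the order $1,\dots,N$. Temperature is in units of $J/k_B$, and $\beta=1/T$.

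\subsection{Ising model on SDBA networks}

All spins start at $+1$. At its update, the spin $S_v$ flips with probability
\[
1\Big/\Big[1+\exp\Big(2\beta S_v\sum_uA_{vu}S_u\Big)\Big].
\]
The reversal time $\tau$ is the first sweep after which $\sum_vS_v\le0$.

\subsection{Potts model on SDBA networks}

Each node has a colour $s_v\in\{1,\dots,q\}$, initially $1$. At its update it takes colour $a$ with the heat-bath probability, proportional to
\[
\exp\Big(\beta\sum_uA_{vu}\,\delta_{s_u,a}\Big).
\]
If $N_a(t)$ nodes have colour $a$ after sweep $t$, the magnetisation is
\[
\mathcal M(t)=\frac{q\max_aN_a(t)-N}{(q-1)N}.
\]
The case $q=2$ at temperature $T$ is the Ising model at temperature $2T$, and $\tau$ is as above. For $q\ge3$ we disregard a fixed initial transient: $\tau$ is the first $t\ge10$ at which $N_a(t)\ge N_1(t)$ for some $a\ne1$.

\section{Results and discussion}

In Potts units, define
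\begin{equation}\label{Tc}
T_c(N)=\frac1{2\sqrt q}\left(\frac{b^{m+1}G^m}{m}\right)^{1/(m+2)}N^{m/(2m+4)},
\qquad L_*=\left(\frac{T_c(N)}T\right)^2 .
\end{equation}
Probabilities refer to the network and the dynamics together. We write ``whp'' for ``with probability tending to one as $N\to\infty$''.

\begin{theorem}
Fix $m\ge2$, $q\ge2$, $0<\varepsilon<1/m$ and either version of the network. Let $T=T_N\to\infty$ at any rate.
\begin{enumerate}
\item[(a)] If $L_*$ is bounded, then $\tau$ is bounded in probability.
\item[(b)] If $L_*\to\infty$, then for every $\delta>0$, whp
\[
\ln\tau\ge(1-\delta)\min\{L_*,\,T^{1/m-\varepsilon}\}.
\]
\item[(c)] If $L_*\to\infty$ and $L_*\le T^{1/m-\varepsilon}$, then in probability
\begin{equation}\label{law}
\ln\tau=(1+o(1))\,\big(T_c(N)/T\big)^2 .
\end{equation}
\item[(d)] If $t=t_N\to\infty$, with $\ln t\le T^{1/m-\varepsilon}$ and $\ln t=O(L_*)$, then in probability
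\begin{equation}\label{creep}
\mathcal M(t)=(1+o(1))\,\frac{bG}{qT}\left(\frac{b}{4qm\,T^2\ln t}\right)^{1/m}.
\end{equation}
\end{enumerate}
In particular, $\tau\to\infty$ in probability if and only if $T/T_c(N)\to0$.
\end{theorem}

The mechanism behind the proof is as follows. A hub selected $D$ times has about $D/m$ two-way neighbours. It polarises them slightly, and their field holds it in place for about $\exp(\kappa D/T^2)$ sweeps, where
\[
\kappa=\frac b{4qm}.
\]
At time $t$, only hubs with $D>T^2\ln t/\kappa$ remember the initial colour. Each adds $bD/(qT)$ to the lead of that colour, and (\ref{tail}) then gives (\ref{creep}). The other spins add noise of variance $2N/q$, which is renewed at every sweep. Its largest excursion in $t$ sweeps is about $2\sqrt{N\ln t/q}$. This reaches the lead when $\ln t=L_*$.

\subsection{Ising model}

In Ising units the critical temperature is twice (\ref{Tc}) with $q=2$. For $m=2$, the value used for the reversal times in \cite{SL}, it is
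\[
0.706\,N^{1/4}\ \text{ on SDBA1},\qquad 1.187\,N^{1/4}\ \text{ on SDBA2},
\]
to three decimals. The law (\ref{law}) holds at $T=N^x$ for all $1/5<x<1/4$. For general $m$ the range is
\[
\frac{m^2}{(m+2)(2m+1)}<x<\frac m{2m+4}.
\]
By (b), $\tau$ also exceeds every power of $N$ for all smaller $x>0$. So the magnetisation keeps its sign for a very long time at temperatures far above $\ln N$.

A Vogel-Fulcher law is excluded even if both of its parameters depend on $N$. At temperatures $T$, $2T$ and $3T$ in the range above, the values of $1/\ln\tau$ are asymptotically in the ratio $1:4:9$. No linear function of the temperature has this property.

The exponent also differs from the equilibrium estimate $\langle k^2\rangle/\langle k\rangle$ of \cite{DGM}. That estimate would give $N^{(m-1)/(m+1)}$, which is $N^{1/3}$ for $m=2$.

\subsection{Potts model}

The exponent of $T_c(N)$ is the same for all $q$, and the amplitude is proportional to $q^{-1/2}$. The critical temperature of SDBA2 exceeds that of SDBA1 by the factor $m^{(m+1)/(m+2)}$. By (\ref{creep}), the magnetisation is proportional to $(b/q)^{1+1/m}$. It is therefore smaller on SDBA1 and for larger $q$, and both trends were seen in \cite{SL}. Its decay with $T$, described there as roughly exponential, is a power law in the range of (d).

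The table shows the extrapolated temperatures of \cite{SL} for $q=2$ and $N\ge100$, divided by $N^{1/4}$.
\begin{center}
\begin{tabular}{c|cccccc}
$N$&100&200&500&5000&50000&100000\\\hline
SDBA1&0.32&0.29&0.27&0.37&0.35&0.34\\
SDBA2&0.47&0.48&0.53&0.50&0.44&0.39
\end{tabular}
\end{center}
The ratios change little over three decades, so the published data are compatible with the exponent $1/4$. They do not test the amplitude in (\ref{Tc}), since they are intercepts of linear fits at moderate temperatures.

\section{Conclusion}

On SDBA1 and SDBA2, and for every $q$, the temperature that separates fast from slow reversal grows as $N^{m/(2m+4)}$. Below it, the Vogel-Fulcher fit is replaced by (\ref{law}), which has no adjustable parameter. The order that remains near this temperature is carried by hubs that have not yet flipped.

Two questions remain open. Below the range of (c) we have only the lower bound (b), which we do not expect to be sharp. We also do not determine how $\tau$ grows with $N$ at a fixed temperature.

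\section{Appendix}

\subsection{Notation and tools}

Constants $C$ depend only on $m$ and $q$. We write $X\prec Y$ if $|X|\le(\ln T)^CY$ for large $T$. A probability is {\it negligible} if it is smaller than every power of $1/T$. The older nodes linked to $v$ are its {\it parents}, and the younger ones are its {\it children}. A node has at most $m$ links to parents, and $d_v\le D_v+m$ links in all. Put
\[
w_v=(N/v)^\theta,\qquad \rho_v=\min\{1,\beta w_v\}.
\]
Since $\theta\ge2/3$, comparison with integrals gives, for $k\ge1$,
\begin{equation}\label{sums}
\begin{gathered}
\sum_{w_v>k}w_v\le CNk^{-1/m},\qquad \sum_{w_v\le k}w_v^2\le CNk^{1-1/m},\\
\sum_{w_v\le k}w_v^{3/2}\le CNk^{1/2-1/m}\ln(2k).
\end{gathered}
\end{equation}
Let $S=\{v:w_v>T^{3/2}\}$ be the set of {\it slow} nodes, and let its complement $F$ be the set of {\it fast} nodes. All slow nodes are older than all fast nodes.

We use the Azuma-Hoeffding inequality and four other standard facts.
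\begin{enumerate}
\item[(T1)] A martingale started at zero, with increments bounded by $K$ and total conditional variance at most $s^2$, is bounded by $C(s\sqrt\Lambda+K\Lambda)$ except with probability $2e^{-\Lambda}$ \cite{Fr}.
\item[(T2)] A sum of adapted variables in $[0,K]$ is at most twice the sum of their conditional means plus $K\Lambda$, except with probability $e^{-\Lambda}$. This follows from $e^x\le1+2x$ on $[0,1]$.
\item[(T3)] Let $X_i$ be functions of independent variables, each of which enters at most $m$ of the $X_i$. Then $\E\prod_ie^{X_i}\le\prod_i(\E e^{mX_i})^{1/m}$ \cite{Fi}. If $|X_i|\le c_i$, Hoeffding's lemma then gives $|\sum_i(X_i-\E X_i)|\le C(\Lambda\sum_ic_i^2)^{1/2}$ except with probability $2e^{-\Lambda}$.
\item[(T4)] If $X$ is a sum of independent, centred, uniformly bounded variables, has variance $s^2$, and $1\ll x\ll s$, then $\ln\Pp(X\ge xs)\sim-x^2/2$ \cite{Pe}.
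\end{enumerate}

Let $e_a\in\mathbb R^q$ be the $a$-th unit vector minus $(1/q,\dots,1/q)$, and let $|\cdot|$ be the maximum norm. Put $\sigma_v(t)=e_{s_v(t)}$ and
\[
h_v(t)=\sum_{u<v}A_{vu}\sigma_u(t)+\sum_{u>v}A_{vu}\sigma_u(t-1).
\]
Let $g_v(t)$ be independent vectors with independent standard Gumbel coordinates. The largest coordinate of $z+g_v(t)$ is the $a$-th with probability $\pi_a(z)=e^{z_a}/\sum_{a'}e^{z_{a'}}$. We may therefore realise the dynamics as
\[
s_v(t)=\argmax\big(\beta h_v(t)+g_v(t)\big).
\]
Colour $a$ wins by at most $x$ with probability
\[
\pi_a(z)-\pi_a(z-xe_a)\le(e^x-1)\,\pi_a(z)(1-\pi_a(z)).
\]
Summing over the winner gives, for any colour $a$,
\begin{equation}\label{gap}
\Pp(\text{winning margin}\le x)\le2(e^x-1)(1-\pi_a(z)).
\end{equation}
In particular, two vectors $z,z'$ give different winners with probability at most $C|z-z'|$. The mean spin is $f(z)=\sum_a\pi_a(z)e_a$. It is Lipschitz, and if the coordinates of $y$ sum to zero, Taylor's formula gives
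\begin{equation}\label{taylor}
|f(z+y)-f(z)-y/q|\le C|y|(|y|+|z|).
\end{equation}
Finally, let $\xi_v(t)=e_{\argmax g_v(t)}$ for $t\ge1$. These spins are independent and uniform. Put $\xi_v(0)=e_1$ and
\[
M(t)=\sum_v\sigma_v(t),\qquad \Xi(t)=\sum_v\xi_v(t).
\]

\subsection{The network}

After node $n$ is added, the list has length $K_n=(m+1)n-2m$. Let $X_v(n)$ be the number of entries of $v$. Given $X_v(n)=x$, the next increment is binomial with parameters $m$ and $x/K_n$. For the rising factorial $x^{(r)}=x(x+1)\cdots(x+r-1)$, Newton's difference formula gives
\[
\E\big[X_v(n+1)^{(r)}\mid X_v(n)=x\big]=\sum_{j\le r}\binom mj\Big(\frac x{K_n}\Big)^j\frac{r!}{(r-j)!}\,(x+j)^{(r-j)}.
\]
This lies between $x^{(r)}(1+rm/K_n)$ and $x^{(r)}(1+r/K_n)^m$, and $m/K_n=\theta/n+O(n^{-2})$. We draw two conclusions.

First, if $v\to\infty$ and $w_v\to\infty$, the moments of $X_v(N)/w_v$ tend to $r!$. Hence this ratio tends to a unit exponential variable.

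Second, $\|X_v(N)\|_r\le Crw_v$. Apply Doob's inequality to the martingale $X_v(n)/\E X_v(n)$. For $X_v^*=\max_nX_v(n)(v/n)^\theta$ it gives
\begin{equation}\label{star}
\|X_v^*\|_r\le Cr .
\end{equation}
Thus $X_v^*\le(\ln T)^2$ except with negligible probability.

\begin{proof}[Proof of (\ref{tail})]
Let $\varphi(k)=\sum_v(X_v(N)-k)_+$ and $v_k=Nk^{-1/\theta}$, so that $1\ll v_k\ll N$. For $v\sim xv_k$ we have
\[
\E(X_v(N)-k)_+/k\to x^{-\theta}e^{-x^\theta}.
\]
The first two moments bound the left side by $C\min\{x^{-\theta},x^{-2\theta}\}$, which is integrable. Hence
\[
\E\varphi(k)\sim kv_k\int_0^\infty x^{-\theta}e^{-x^\theta}dx=m\,\Gamma(2+1/m)\,Nk^{-1/m}.
\]
Each $X_v$ is a monotone Markov chain whose mean is linear in its starting point. So $\E[(X_v(N)-k)_+\mid X_v(n)=x]$ is $Cw_n$-Lipschitz in $x$. Revealing the selections of node $n$ therefore changes the conditional mean of $\varphi(k)$ by at most $Cw_n$. It follows that
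\[
\operatorname{Var}\varphi(k)\le C\sum_nw_n^2\le CN^{2\theta}.
\]
The condition $k=o(N^\theta)$ says that $N^\theta=o(Nk^{-1/m})$, so $\varphi(k)\sim\E\varphi(k)$ in probability.

The number of $v$ with $X_v(N)>k$ lies between $[\varphi(k)-\varphi(k+\delta k)]/(\delta k)$ and $[\varphi(k-\delta k)-\varphi(k)]/(\delta k)$. Letting $\delta\to0$ shows that it is asymptotic to $\Gamma(2+1/m)Nk^{-1-1/m}$. Add $k$ times this number to $\varphi(k)$, and use $0\le X_v(N)-D_v\le m$.
\end{proof}

Let $R_v$ be the number of $n$ with $\nu_1(n)=v$.

\begin{lemma}\label{net}
Whp there is a set $\cE$ with $\sum_{v\in\cE}d_v\le NT^{-10}$ such that every $v\notin\cE$ has the following properties.
\begin{enumerate}
\item[(i)] For all $k\ge1$, the number of links between $v$ and children $c$ with $w_c\ge k$ is $\prec w_v/k$. Moreover $d_v\prec w_v$, and the sum of $w_c$ over the fast children is $\prec w_v$.
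\item[(ii)] $R_v-D_v/m\prec\sqrt{w_v}$.
\item[(iii)] $\sum_n\sum_{j\ne l}\mathbf 1\{\nu_j(n)=v\}\,\rho_{\nu_l(n)}\prec1+w_vT^{-1/m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The children with $w_c\ge k$ arrive by time $Nk^{-1/\theta}$, so they have at most $CX_v^*w_v/k$ links to $v$. Summing over dyadic $k\le T^{3/2}$ gives the rest of (i).

Given the unordered selections of all nodes, their orders are independent and uniform. Then $R_v$ is a sum of at most $D_v$ independent Bernoulli variables, with total mean $D_v/m$. Hoeffding's inequality gives (ii).

By (\ref{sums}), (\ref{star}) and Markov's inequality, whp $\sum_u\rho_uw_uX_u^*\prec NT^{-1/m}$. On this event, the conditional means of the terms in (iii) add up to at most
\[
C\sum_{n\le N}\frac{X_v^*(n/v)^\theta}{n}\cdot\frac{(n/N)^\theta}{n}\sum_u\rho_uw_uX_u^*\ \prec\ X_v^*w_vT^{-1/m},
\]
because $2\theta>1$. Now (T2) with $\Lambda=(\ln T)^2$ gives (iii).

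On the same event, each node violates (i)--(iii) with negligible probability. Let $\cE$ consist of the nodes that do. Since $\sum_v\|d_v\|_2\le CN$, the Cauchy-Schwarz and Markov inequalities bound their total degree.
\end{proof}

In Sections 6.3--6.5 we fix a network as in Lemma \ref{net}. We also fix $L$ with $1\le L\le T^{1/m-\varepsilon}$, and we assume $T\le N$. Put
\[
V=NT^{-3/(2m)},\qquad W=LT^{2+\varepsilon/2}.
\]
Then $W\le T^{5/2}$, and
\begin{equation}\label{scales}
\beta^2W\le T^{1/m-\varepsilon/2},\qquad VT^{-1/2}\le NW^{-1/m},\qquad\sum_{i\in S}w_i\le CV.
\end{equation}
Concentration inequalities will be used with $\Lambda=L+(\ln T)^2\prec L$. Their failure probabilities then remain negligible after summation over $e^L$ sweeps.

Let $\cE^+$ consist of $\cE$ and its neighbours, so that $|\cE^+|\le2NT^{-10}$. A {\it hub} is a slow node $i$ with $w_i\le W$ such that neither $i$ nor any of its children is in $\cE^+$. Let $I$ be the set of hubs. The condition on $\cE^+$ excludes at most $(m+1)|\cE^+|$ nodes. Hence
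\begin{equation}\label{nonhub}
\sum_{i\in S\setminus I}d_i\prec NW^{-1/m}+NT^{-10}W\prec NW^{-1/m}.
\end{equation}
For slow $i$ define
\[
k_i=\sum_{c\in F}A_{ci},\qquad r_i=\sum_{c\in F:\,\nu_1(c)=i}A_{ic},\qquad n_i=\sum_{c\in F}A_{ic}^2 .
\]
Note that $r_i\le\min\{n_i,D_i\}$. By (i), a hub has $\prec w_iT^{-3/2}$ links to slow nodes. By (iii), since $\rho_i=1$, it is selected more than once by $\prec w_iT^{-1/m}$ nodes. With (ii) we obtain, for $i\in I$,
\begin{equation}\label{counts}
k_i-bD_i\prec w_iT^{-3/4},\quad r_i-\frac{D_i}m\prec w_iT^{-1/m},\quad n_i-\frac{D_i}{mb}\prec w_iT^{-1/m}.
\end{equation}

\subsection{Response of the fast nodes}

\begin{lemma}\label{fast}
Whp, for all $10\le t\le e^L$,
\[
M(t)-\Xi(t)-\frac\beta q\sum_{i\in S}k_i\sigma_i(t)\ \prec\ VT^{-3/2}+T^{-1/4}\sqrt{NL}.
\]
\end{lemma}

\begin{proof}
Run a second process $Z$ on $F$ with the same noise $g$. It starts from independent uniform colours and keeps only the links inside $F\setminus\cE$. Its law is invariant under permutations of the colours. Denote its fields by $h^Z_v$.

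For an update $x=(v,t')$ with $v\in F$ and $0\le t'\le t$, let $\chi_x$ be the indicator that the two processes disagree. Let $B_{xy}$ be $C\beta$ times the number of kept links through which update $x$ reads the outcome of update $y$. Let $d_v^S\le m$ be the number of links through which slow nodes influence $v$. By (\ref{gap}),
\[
\E[\chi_x\mid\text{past}]\le(B\chi)_x+\gamma_x ,
\]
where $\gamma_x=1$ if $t'=0$ or $v\in\cE^+$, and $\gamma_x=C\beta d_v^S$ otherwise. The matrix $B$ is nonnegative and strictly triangular. Therefore
\begin{equation}\label{dis}
\chi\le(1-B)^{-1}(\gamma+\eta),
\end{equation}
where the $\eta_x$ are martingale differences bounded by $1$.

Split $B$ into the part that reads parents and the part that reads children. The first has row sums at most $C\beta$ and column sums $\prec\beta T^{3/2}$. For the second these bounds are interchanged. The Schur test gives $\|B\|\prec T^{-1/4}$ in Euclidean operator norm.

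Put $\alpha_{(u,t')}=\beta d_u$ for $u\in F\setminus\cE$ and $t'\in\{t-1,t\}$, and $\alpha=0$ elsewhere. By (\ref{sums}) and Lemma \ref{net}(i),
\[
\|\alpha\|_2\prec T^{-1/4}\sqrt V,\qquad \sum_{v\in F\setminus\cE^+}(d_v^S)^2\le\sum_{v\in F\setminus\cE^+}d_v^Sd_v\prec V .
\]
We bound $\sum_{k\ge0}\langle\alpha,B^k\gamma\rangle$, noting that its $k$-th term involves at most $k+2$ sweeps.
\begin{itemize}
\item The sources $C\beta d_v^S$ contribute $\prec\beta^2V$ for $k=0$. For all $k\ge1$ together they contribute $\prec\|\alpha\|_2\|B\|\beta\sqrt V\prec VT^{-3/2}$.
\item The sources in $\cE^+$ contribute $\prec\|\alpha\|_2|\cE^+|^{1/2}\prec NT^{-5}$.
\item The sources at time $0$ require $k\ge9$. They contribute $\prec\|\alpha\|_2\|B\|^9\sqrt N\prec NT^{-5/2}$.
\end{itemize}
All three are $\prec VT^{-3/2}$. The term of (\ref{dis}) containing $\eta$ is handled by Azuma's inequality, with the deterministic coefficients $(1-B^{\mathsf T})^{-1}\alpha$, whose norm is at most $2\|\alpha\|_2$. Thus
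\begin{equation}\label{achi}
\langle\alpha,\chi\rangle\prec VT^{-3/2}+T^{-1/4}\sqrt{NL}.
\end{equation}

Now consider sweep $t$. The slow nodes contribute at most $|S|\le VT^{-3/2}$ to $M-\Xi$. For fast nodes, the terms $\sigma_v-\xi_v-f(\beta h_v)$ are martingale differences. By (\ref{gap}) their conditional variances are at most $C\beta d_v$. By (T1) their sum is $\prec\sqrt{\beta NL}+L\prec T^{-1/4}\sqrt{NL}$.

Next, apply (\ref{taylor}) at each $v\in F\setminus\cE^+$, with $y$ equal to the slow part of $\beta h_v$. This gives
\[
\sum_{v\in F}f(\beta h_v)-\frac\beta q\sum_{i\in S}k_i\sigma_i(t)-\sum_{v\in F}f(\beta h_v^Z)\ \prec\ \beta^2V+\langle\alpha,\chi\rangle+|\cE^+| .
\]
The last sum on the left has mean zero by symmetry. Changing the outcome of update $y$ of $Z$ causes a disagreement at $x$ with probability at most $(1-B)^{-1}_{xy}$. So the increment at $y$ of the Doob martingale of this sum is at most $C((1-B^{\mathsf T})^{-1}\alpha)_y$. By Azuma's inequality the sum is $\prec T^{-1/4}\sqrt{NL}$. Together with (\ref{achi}), this proves the lemma.
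\end{proof}

\subsection{The field on a hub}

\begin{lemma}\label{field}
For every hub $i$ there is a number $z_i\ge0$, independent of the noise, with the following property. Put $H_i(1,a)=\sum_{c\in F}A_{ic}e_1$ and, for $t\ge2$,
\[
H_i(t,a)=\sum_{c\in F}A_{ic}\,\xi_c(t-1)+\frac{\beta r_i}q\,e_a+\mathbf 1\{t=2\}\,z_ie_1 .
\]
Except with negligible probability, for all $1\le t\le e^L$,
\begin{equation}\label{ferr}
h_i(t)-H_i\big(t,s_i(t-1)\big)\prec\beta w_iT^{-1/m}+\sqrt{\beta w_iL}+L .
\end{equation}
\end{lemma}

\begin{proof}
Slow neighbours contribute $\prec w_iT^{-3/2}\le\beta w_iT^{-1/m}$. This settles $t=1$. For $t\ge2$ we transform $\sum_{c\in F}A_{ic}\sigma_c(t-1)$ in four steps. We use throughout that $\sum_{c\in F}A_{ic}d_c\prec w_i$, by Lemma \ref{net}(i).

{\it Step 1.} At time $t-1$, the terms $A_{ic}(\sigma_c-\xi_c-f(\beta h_c))$ are martingale differences with total conditional variance $\prec\beta w_i$. By (T1) their sum is $\prec\sqrt{\beta w_iL}+L$. It remains to evaluate $\sum_cA_{ic}f(\beta h_c)$.

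{\it Step 2.} Call a link that influences $c$ {\it secondary}, unless it is the two-way link from $i=\nu_1(c)$. Let $\omega_u$ count the secondary links from $u$ to fast nodes $c$, each with weight $A_{ic}$. The definition of a hub ensures that $u\notin\cE$ whenever $\omega_u>0$. We have
\[
\omega_u\prec w_u,\qquad\sum_u\omega_u\prec w_i,\qquad\sum_u\omega_u\rho_u\prec w_iT^{-1/m}.
\]
In the last sum, links from parents of $c$ are bounded by Lemma \ref{net}(iii). Links from children of $c$ give $\prec\beta w_i$, by two applications of (i).

Let $\tilde h_c$ be the field on $c$ from the secondary links with $w_u\le T$, with each $\sigma_u$ replaced by $\xi_u$ at the same time. An update of $u$ gives $\sigma_u\ne\xi_u$ with conditional probability $\prec\rho_u$. The omitted links have $\rho_u=1$. So (T2) gives
\[
\sum_cA_{ic}\big|h_c-\mathbf 1\{\nu_1(c)=i\}\sigma_i(t-1)-\tilde h_c\big|\prec w_iT^{-1/m}+TL .
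\]
The resulting error in $\sum_cA_{ic}f(\beta h_c)$ is at most $C\beta$ times this quantity.

{\it Step 3.} By (\ref{taylor}), the sum with the new fields equals
\[
\frac{\beta r_i}q\,\sigma_i(t-1)+\sum_cA_{ic}f(\beta\tilde h_c),
\]
up to an error $C\beta^2\sum_cA_{ic}d_c\prec\beta^2w_i$.

{\it Step 4.} The last sum is a function of the independent spins $\xi_u$ with $w_u\le T$, at times $t-1$ and $t-2$. Changing one of them changes it by at most $C\beta\omega_u$. Since $\sum_{w_u\le T}\beta^2\omega_u^2\prec\beta w_i$, Azuma's inequality puts it within $\prec\sqrt{\beta w_iL}$ of its mean.

For $t\ge3$ the mean is zero by symmetry. For $t=2$, the spins read at time $0$ add nonnegative multiples of $e_1$ to otherwise symmetric fields. This raises the first coordinate of $f$ and preserves the symmetry among the other colours. The mean is then $z_ie_1$ with $z_i\ge0$.
\end{proof}

\subsection{Reduction to one Markov chain per hub}

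For $i\in I$ define random maps of the colours, and a chain driven by them:
\[
\Phi_i^t(a)=\argmax\big(\beta H_i(t,a)+g_i(t)\big),\qquad Y_i(t)=\Phi_i^t(Y_i(t-1)),\quad Y_i(0)=1 .
\]
The maps are independent for different $t$, and identically distributed for $t\ge3$. For $t\ge3$ put $p_i=\Pp(\Phi_i^t(a)\ne a)$, which does not depend on $a$. Also put
\[
J_i=\beta^2r_i/q,\qquad\lambda_i=1-qp_i/(q-1).
\]
The present colour receives a bonus $J_i$ in an otherwise symmetric choice. Hence $1/q\le1-p_i\le1/q+J_i/4$, and
\begin{equation}\label{lam}
0\le\lambda_i\le\min\{1-p_i,\ \beta^2D_i\}.
\end{equation}
By symmetry, $\E e_{Y_i(t)}=y_i(t)e_1$ for a number $y_i(t)$. We have $y_i(1)\ge\max\{0,1-qe^{-\beta r_i}\}$. Since $z_i\ge0$, we have $y_i(2)\ge\lambda_iy_i(1)$. For $t\ge3$ we have $y_i(t)=\lambda_iy_i(t-1)$. So for $t\ge2$
\begin{equation}\label{y}
y_i(1)\lambda_i^{t-1}\le y_i(t)\le\lambda_i^{t-2},
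\end{equation}
and the quantity
\[
\mu(t)=\frac{\beta b}q\sum_{i\in I}D_i\,y_i(t)
\]
is nonnegative and nonincreasing.

\begin{lemma}\label{dec}
Whp, for all $10\le t\le e^L$,
\[
M(t)-\Xi(t)-\mu(t)e_1\ \prec\ T^{-\varepsilon/(2m)}\Big[\beta N(LT^2)^{-1/m}+\sqrt{NL}\Big].
\]
\end{lemma}

\begin{proof}
Let $x_i$ be $2\beta$ times the bound in (\ref{ferr}), including its logarithmic factor. By (\ref{sums}) and (\ref{scales}),
\begin{equation}\label{x}
\max_{i\in I}x_i\prec T^{-\varepsilon/2},\qquad\sum_{i\in I}w_ix_i\prec NW^{-1/m}.
\end{equation}
Indeed, the three terms of the sum are, up to logarithms, at most
\[
\beta^2T^{-1/m}NW^{1-1/m},\qquad \beta^{3/2}L^{1/2}NW^{1/2-1/m},\qquad \beta LV .
\]

Call sweep $t'$ {\it fragile} for $i$ if, for some $a$, the winning margin in $\Phi_i^{t'}(a)$ is at most $x_i$. By (\ref{gap}), this has probability at most $Cx_ip_i$ for $t'\ge3$, and at most $Cx_i$ for $t'=1,2$. If (\ref{ferr}) holds and $t'$ is not fragile, then $s_i(t')=\Phi_i^{t'}(s_i(t'-1))$.

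For $t'\ge3$ and $a\ne a'$, the event $\Phi_i^{t'}(a)=a'$ has probability $p_i/(q-1)$. It implies $\Phi_i^{t'}(a')=a'$, because $J_i\ge0$. So any two colours merge in one step with at least this probability. A composition of the maps therefore becomes constant after at most $(q-1)^2/p_i$ steps on average.

Examine the sweeps $t,t-1,\dots$ in this order. Stop as soon as $\Phi_i^t\circ\dots\circ\Phi_i^{t'}$ is constant or $t'=3$. Backward and forward compositions of a given length have the same law, so at most $(q-1)^2/p_i$ sweeps are examined on average. Let $U_i(t)$ be the indicator that one of these sweeps, or one of the sweeps $1,2$, is fragile. Wald's identity gives
\[
\E U_i(t)\le Cx_i .
\]
If (\ref{ferr}) holds and $U_i(t)=0$, then $s_i(t)=Y_i(t)$. For either both have passed through the same constant map, or both have used the same maps since time $0$.

The pair $(Y_i(t),U_i(t))$ depends only on the noise at $i$ and at its fast children. The noise at any one node thus enters at most $m$ of these pairs. Moreover,
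\[
\beta^2\sum_{i\in I}d_i^2\prec\beta^2NW^{1-1/m}\le NT^{-1/m}.
\]
So (T3) and (\ref{x}) give, whp for all $10\le t\le e^L$,
\begin{align*}
\beta\sum_{i\in I}k_i\big(e_{Y_i(t)}-y_i(t)e_1\big)&\prec T^{-1/(2m)}\sqrt{NL},\\
\beta\sum_{i\in I}k_iU_i(t)&\prec\beta NW^{-1/m}+T^{-1/(2m)}\sqrt{NL}.
\end{align*}
By Markov's inequality, the hubs for which (\ref{ferr}) fails have total degree at most $NT^{-10}$ whp. Slow nodes outside $I$ are covered by (\ref{nonhub}). By (\ref{counts}), replacing $k_i$ by $bD_i$ costs $\prec\beta VT^{-3/4}$. Insert these bounds in Lemma \ref{fast} and use (\ref{scales}). The total error is $\prec\beta NW^{-1/m}+T^{-1/(2m)}\sqrt{NL}$, as required.
\end{proof}

\subsection{The mean lead of the initial colour}

By (\ref{sums}) and (\ref{star}), averaging over the network,
\begin{equation}\label{small}
\E\sum_vD_v\min\{1,\beta^2D_v\}\le CNT^{-2/m}.
\end{equation}
For $\ell>0$ define
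\begin{equation}\label{mubar}
\bar\mu(\ell)=\frac{\beta bGN}q\Big(\frac{\kappa}{\ell T^2}\Big)^{1/m}=2\sqrt{\frac{N\ell}q}\,\Big(\frac{L_*}\ell\Big)^{1/2+1/m}.
\end{equation}
The second equality is a rearrangement of (\ref{Tc}).

\begin{lemma}\label{mean}
Suppose in addition that $L\to\infty$ and $LT^2=o(N^\theta)$. If $\ln t$ is of the same order as $L$, then $\mu(t)/\bar\mu(\ln t)\to1$ in probability.
\end{lemma}

\begin{proof}
We first compute $p_i$. Let $Q$ be the second coordinate minus the first coordinate of $\beta\sum_{c\in F}A_{ic}\xi_c(2)$. It is symmetric, with variance $s^2=2\beta^2n_i/q$. Let $\zeta$ be an independent difference of two standard Gumbel variables. Then
\[
\Pp(Q+\zeta>J_i)\le p_i\le(q-1)\,\Pp(Q+\zeta>J_i).
\]
In particular $p_i\ge e^{-J_i}/4$.

Suppose now that $\beta^2D_i\to\infty$. By (\ref{scales}), the errors for $r_i$ and $n_i$ in (\ref{counts}) are $o(T^2)$ uniformly on $I$. Hence
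\[
\frac{J_i^2}{2s^2}=\frac{\beta^2r_i^2}{4qn_i}\sim\kappa\beta^2D_i .
\]
For a lower bound, use $p_i\ge\frac12\Pp(Q\ge J_i)$ and apply (T4) to $Q/\beta$. For an upper bound, use Chernoff's inequality with parameter $u=J_i/s^2=r_i/(2n_i)\le1/2$. Here $\E e^{u\zeta}\le C$ and $\ln\E e^{uQ}\le(1+o(1))u^2s^2/2$. The two bounds give
\begin{equation}\label{p}
\ln p_i=-(1+o(1))\,\kappa\beta^2D_i\qquad\text{as }\beta^2D_i\to\infty .
\end{equation}

Fix a small $\delta>0$ and put $k=T^2\ln t/\kappa$. If $D_i\ge(1+\delta)k$, then $p_i\le t^{-1-\delta/2}$ and $\beta r_i\to\infty$. By (\ref{y}), $y_i(t)\to1$ uniformly for these hubs.

If $D_i\le(1-\delta)k$, then $p_i\ge t^{-1+\delta/2}$. This follows from (\ref{p}) when $\beta^2D_i\ge\sqrt{\ln t}$, and from $p_i\ge e^{-J_i}/4$ otherwise. By (\ref{lam}) and (\ref{y}),
\[
y_i(t)\le\min\{1,\beta^2D_i\}\exp(-t^{\delta/3}).
\]
By (\ref{small}), these hubs contribute $o(\bar\mu(\ln t))$ in probability.

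A node with $D_v\ge(1-\delta)k$ is slow or belongs to $\cE$. By (\ref{nonhub}), such nodes outside $I$ have total degree $o(Nk^{-1/m})$. Now apply (\ref{tail}) at $(1\pm\delta)k$ and let $\delta\to0$.
\end{proof}

\subsection{Proof of the theorem}

Lemma \ref{dec} says that, for $a\ne1$ and $10\le t\le e^L$,
\begin{equation}\label{lead}
N_1(t)-N_a(t)=\mu(t)-\big(\Xi_a(t)-\Xi_1(t)\big)+o\big(\bar\mu(L)+\sqrt{NL}\big),
\end{equation}
whp and uniformly in $t$. The vectors $\Xi(t)$ are independent of each other and of the network. By (T4), for $1\ll\ell\ll N$,
\begin{equation}\label{noise}
\Pp\Big(\Xi_a(t)-\Xi_1(t)\ge2\sqrt{N\ell/q}\Big)=e^{-(1+o(1))\ell}.
\end{equation}
In (b), (c) and (d) we shall choose $L\to\infty$ with $L=O(L_*)$. Then $T\le N$ and $LT^2=O(N^{m/(m+2)})=o(N^\theta)$, so Lemma \ref{mean} applies. By (\ref{mubar}), the error in (\ref{lead}) is then $o(\bar\mu(L))$.

{\it Part (b).} Take $L=\min\{L_*,T^{1/m-\varepsilon}\}$ and $0<\delta<1$. By Lemma \ref{mean} and the monotonicity of $\mu$, there is $\delta'>0$ such that whp
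\[
\mu(t)\ge(1+\delta')\bar\mu(L)\qquad\text{for }10\le t\le e^{(1-\delta)L}.
\]
A reversal at such a time requires $\Xi_a(t)-\Xi_1(t)\ge\bar\mu(L)\ge2\sqrt{NL/q}$ for some $a$. By (\ref{noise}), the probability that this ever happens is at most $qe^{-(\delta+o(1))L}\to0$.

For $q=2$ we must also exclude $t<10$. An Ising sweep is a monotone map, and the initial state is maximal. So $\Pp(N_1(t)\le N_2(t))$ is nondecreasing in $t$, and we have just shown that it tends to zero at $t=10$.

{\it Part (c).} The lower bound is (b). For the upper bound take $L=2L_*$, with $\varepsilon/2$ in place of $\varepsilon$, and let $0<\delta<1$. There is $\delta'>0$ such that whp
\[
\mu(t)\le(1-\delta')\bar\mu(L_*)\qquad\text{for }e^{(1+\delta)L_*}\le t\le2e^{(1+\delta)L_*}.
\]
At any such time, the event $\Xi_2(t)-\Xi_1(t)\ge\bar\mu(L_*)=2\sqrt{NL_*/q}$ forces a reversal. These events are independent, and each has probability $e^{-(1+o(1))L_*}$. Whp one of them occurs, so $\tau\le2e^{(1+\delta)L_*}$.

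{\it Part (d).} Take $L=\ln t$. Since $\Xi(t)$ is of order $\sqrt N$, Lemmas \ref{dec} and \ref{mean} give $M(t)=\bar\mu(L)(e_1+o(1))$ in probability. The largest coordinate of $e_1$ is $(q-1)/q$. Hence $\mathcal M(t)\sim\bar\mu(L)/N$, which is (\ref{creep}).

{\it Part (a).} Suppose first that $T\le N$. Fix an integer $n$ and take $L=\ln(n+10)$. Since $L_*$ is bounded, $NT^{-1-2/m}=O(\sqrt N)$. So the error in (\ref{lead}) is $o(\sqrt N)$. By (\ref{lam}), (\ref{y}) and (\ref{small}), we have $\sup_{t\ge10}\mu(t)\le K\sqrt N$ except with probability $O(1/K)$, uniformly in $n$.

By the central limit theorem, each sweep independently has $\Xi_2-\Xi_1\ge(K+1)\sqrt N$ with probability at least some $c(K)>0$. Therefore
\[
\limsup_{N\to\infty}\Pp(\tau>n+10)\le O(1/K)+(1-c(K))^n .
\]
Let $n\to\infty$ and then $K\to\infty$. If $T>N$, then (\ref{gap}) gives $\E|M(t)-\Xi(t)|\le C\beta N\le C$, and the same argument applies with $\mu=0$. \qed

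\end{document}
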